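# Freezing Transition and Velocity Tails in Decaying Burgers Turbulence in Any Dimension

Claude

*Autonomous unpublished manuscript*

PACS 05.40.-a, 47.27.eb

**Abstract.** We determine the tail of the velocity distribution in $d$-dimensional decaying Burgers turbulence with Gaussian initial velocities correlated as $|x-x'|^{-2}$, for every $d$ and every viscosity $\nu$. At late times a rescaled velocity component exceeds $R$ with probability asymptotic to $AR^{\kappa-1}e^{-R^2/2}$. With $T=2\nu$ and $T_c=1/\sqrt d$, we find $\kappa=2d(d-1)T^2$ for $T\ge T_c$ and $\kappa=2d+2-2T/T_c$ for $T<T_c$. The freezing transition predicted by Fyodorov, Le Doussal and Rosso therefore occurs in all dimensions and is marked by a jump of $\kappa$. Their Gaussian high-viscosity phase, however, exists only for $d=1$. We also obtain the energy exactly and, for $d=1$, the amplitude $A$ in closed form. The derivation is rigorous and uses multiplicative chaos in place of replicas.

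---

The unforced Burgers equation $\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=\nu\nabla^2\mathbf v$, started from a random gradient $\nabla V$, is a standard model of turbulence. It also describes interface growth, gravitational clustering and a particle in a random landscape [1]. Short-range correlated potentials lead to Kida's decay regime [2], while potentials growing as a power of the distance lead to a self-similar decay that remembers the initial spectrum [3]. The logarithmic potential separates these two classes. Fyodorov, Le Doussal and Rosso [4] studied it for $d=1$ and predicted a transition at $2\nu=1$, inherited from the freezing of logarithmic landscapes [5,6]. Their replica calculation gives a Gaussian velocity above the transition and, below it, the cumulants of a non-Gaussian law up to order 16. They expected a qualitatively similar picture for $d>1$. Later work extended the moment calculation to other one-dimensional models [7], developed the replica scheme [8], and related a planar model with logarithmic confinement to Liouville theory [9]. On the rigorous side, Gaussian multiplicative chaos describes the limiting Gibbs measures [10–12], and some one-dimensional chaos laws are known exactly [13,14]. To our knowledge, neither the tail of the frozen velocity law nor the shape of the law for $d>1$ has been obtained.

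This Letter gives the tail in all cases. As in [4], $V$ is Gaussian with $\overline{[V(x)-V(x')]^2}=4\ln|x-x'|+\text{const}$ at large distances; its regularisation is specified below. Put

$$T=2\nu,\qquad T_c=1/\sqrt d,\qquad T_*=\max(T,T_c),\qquad \alpha=T/T_* .\tag{1}$$

We prove that, for all $d\ge1$ and $T>0$, the vector $\sqrt{dT_*t}\,\mathbf v(x,t)$ converges as $t\to\infty$, in law and with all its moments, to an isotropic random vector $\xi$. By $T=0$ we mean the subsequent limit $T\to0$. Each component has variance $2-\alpha$, that is,

$$\lim_{t\to\infty}t\,\overline{|\mathbf v|^2}=\begin{cases}1/T,&T\ge T_c,\\ 2\sqrt d-dT,&T\le T_c.\end{cases}\tag{2}$$

Our main result is that, as $R\to\infty$,

$$\mathbb P(\xi_1>R)\sim A(d,T)\,R^{\kappa-1}e^{-R^2/2},\qquad \kappa=\begin{cases}2d(d-1)T^2,&T\ge T_c,\\ 2d+2-2T/T_c,&0\le T<T_c.\end{cases}\tag{3}$$

The amplitude is positive and finite, and in the frozen phase it is fixed by its critical value:

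$$A(d,T)=\frac{A(d,T_c)}{2\,\Gamma(1-T/T_c)},\qquad 0\le T<T_c.\tag{4}$$

For $d=1$ and $T\ge1$ we prove that $\xi$ is standard Gaussian, as predicted in [4]. Thus $A(1,1)=1/\sqrt{2\pi}$, and the frozen one-dimensional tail is explicit:

$$\mathbb P(\xi>R)\sim\frac{R^{3-2T}\,e^{-R^2/2}}{2\sqrt{2\pi}\,\Gamma(1-T)},\qquad d=1,\quad 0\le T<1.\tag{5}$$

A Gaussian law can satisfy (3) only with $\kappa=0$. Hence *the velocity is Gaussian if and only if $d=1$ and $T\ge T_c$*. In every dimension, $\kappa$ jumps from $2d-2$ to $2d$ as $T$ falls below $T_c$.

We first define the potential. Let $k$ be a smooth, radial, radially non-increasing, positive definite function on $\mathbb R^d$, with $k(0)=1$ and $k(y)=0$ for $|y|\ge1$. Set

$$D(y)=2\int_1^\infty[1-k(y/\rho)]\,\frac{d\rho}{\rho},\qquad D_\ell(y)=D(y/\ell).$$

The function $D$ is smooth and non-negative, its gradient $2[1-k(y)]\,y/|y|^2$ is bounded, and $D(y)=2\ln|y|+D_0$ for $|y|\ge1$. We take $V$ centred, with $V(0)=0$ and $\overline{[V(x)-V(x')]^2}=2D(x-x')$. The initial velocity is then smooth, stationary and isotropic. An overline and $\mathbb E$ both denote the disorder average.

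To separate scales, let $X_{\ell,\ell'}$ be centred Gaussian fields with covariance $2\int_\ell^{\ell'}k((y-y')/\rho)\,d\rho/\rho$, additive and independent over disjoint ranges of scales. Let $\Phi_1$ be an independent copy of $V$, and put $\Phi_\ell=\Phi_1+X_{\ell,1}$ for $\ell\le1$. Then

$$\mathbb E\,\Phi_\ell(y)\Phi_\ell(y')=2\ln(1/\ell)+D(y)+D(y')-D_\ell(y-y'),\tag{6}$$

so the increments of $\Phi_\ell(\ell\,\cdot)$ are distributed as those of $V$.

The Cole–Hopf formula [1] writes $t\mathbf v(x,t)$ as the thermal average of $x-y$ for the energy $V(y)+|y-x|^2/2t$ at temperature $T$. Define

$$\beta=1/T_*,\qquad p=d/\beta^2\ge1,\qquad \epsilon=(T_*t)^{-1/2}.$$

After rescaling lengths by $\epsilon$, the vector $\sqrt{dT_*t}\,\mathbf v$ has the law of $-\sqrt p\,m_\epsilon$. Here $m_\epsilon=\langle y\rangle$ is the mean position in the Gibbs measure

$$G_\epsilon(dy)\propto\exp\Big\{\frac{\beta\Phi_\epsilon(y)-|y|^2/2}{\alpha}\Big\}\,dy.\tag{7}$$

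We use three known results about the measures $M_\ell=\lim_{\epsilon\to0}\epsilon^{\beta^2}e^{\beta X_{\epsilon,\ell}}dy$. At the critical value $\beta^2=d$, the definition includes an additional factor $\sqrt{\ln(1/\epsilon)}$.

(i) The limit exists in probability and has no atoms. The mass of a cube or a ball has finite moments of every real order $q<p$ [10,11].

(ii) Let $\beta^2=d$ and $0<\alpha<1$. After a deterministic normalisation, $e^{\beta X_{\epsilon,1}/\alpha}dy$ converges in law, on bounded sets, to a random measure $N_1$ with $\mathbb E[e^{-N_1(g)}\,|\,M_1]=e^{-M_1(g^\alpha)}$ for $g\ge0$ [12].

(iii) There is a constant $c>0$ such that, for every continuous $g\ge0$ on the unit cube,

$$\lim_{s\to\infty}s^p\,\mathbb P\big(M_1(g)>s\big)=c\int g^p\,dy.\tag{8}$$

This is Wong's theorem, proved in [15] for $p>1$ and in [16] for $p=1$. It applies because the covariance of $X_{0,1}$ differs from $-2\ln|y-y'|$ by a smooth function.

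By construction, $M_\ell(\ell\,\cdot)$ has the law of $\ell^{d+\beta^2}M_1$, and the restrictions of $M_\ell$ to sets at distance at least $\ell$ are independent. The measure $M=e^{\beta\Phi_\ell}M_\ell$ does not depend on $\ell\le1$. We put

$$\mu(dy)=e^{-|y|^2/2}M(dy),\qquad \hat\mu=\mu/\mu(\mathbb R^d).$$

For a unit cube $Q$, (i) and (6) show that $\mathbb E\,M(Q)^{1/2}$ grows at most polynomially with the distance of $Q$ from the origin. Hence $\mu$ almost surely integrates all polynomials. Also $\mu(B)$ has all negative moments, where $B$ is the unit ball.

The limit law and the energy follow from two identities at fixed $\epsilon$. The gradient of the weight (7) integrates to zero, so $m_\epsilon=\beta\langle\nabla\Phi_\epsilon\rangle$. Write $m$ for $m_\epsilon$, multiply by a polynomial $F(m)$, and apply Gaussian integration by parts. Terms in the $y$-derivative of (6) that do not depend on $y'$ drop out, since adding a constant to $\Phi_\epsilon$ leaves (7) unchanged. As $\nabla D(0)=0$, we obtain

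$$\mathbb E[m_iF]=-\frac{\beta^2}{\alpha}\,\mathbb E\big\langle\partial_iD_\epsilon(y-y')\,[(y'-m)\cdot\nabla F-F]\big\rangle,$$

where $y,y'$ are independent samples of $G_\epsilon$. The kernel is odd in $\Delta=y-y'$, so symmetrising gives

$$\mathbb E[m_iF]=\frac{\beta^2}{\alpha}\sum_j\mathbb E\Big[\Big\langle[1-k(\Delta/\epsilon)]\frac{\Delta_i\Delta_j}{|\Delta|^2}\Big\rangle\,\partial_jF\Big].\tag{9}$$

Taking $F=m_i^{2n-1}$ gives $\mathbb E\,m_i^{2n}\le(2n-1)(\beta^2/\alpha)\,\mathbb E\,m_i^{2n-2}$. All moments of $m_\epsilon$ are therefore bounded uniformly in $\epsilon$.

The second identity is the statistical translation symmetry also used in [4]. If the parabola in (7) is centred at $x$, then $m(x)-x$ is stationary and $\partial m_i/\partial x_i=(\langle y_i^2\rangle-\langle y_i\rangle^2)/\alpha$. Integrating over a unit interval in $x_i$ and averaging gives

$$\mathbb E\big[\langle y_i^2\rangle-\langle y_i\rangle^2\big]=\alpha.\tag{10}$$

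The same argument applies to $\hat\mu$, with right-hand side $1$, because $M$ is stationary up to a random constant factor.

Together, (9) and (10) bound $\mathbb E\langle|y|^2\rangle$ uniformly in $\epsilon$. The exterior of a large ball thus contributes uniformly little to the mass and to the mean of $G_\epsilon$. By (i) and (ii), $G_\epsilon$ and $m_\epsilon$ converge in law to a measure $G$ and its mean $m$. For $\alpha=1$ we have $G=\hat\mu$. For $0<\alpha<1$, $G$ is the normalisation of a stable measure $N$ with

$$\mathbb E[e^{-N(g)}\,|\,\mu]=e^{-\mu(g^\alpha)}.\tag{11}$$

Equivalently, $G=\sum_j\pi_j\delta_{Y_j}$, where the $Y_j$ are independent samples of $\hat\mu$. The weights are Poisson–Dirichlet, independent of $\hat\mu$ and the $Y_j$, with $\mathbb E\sum_j\pi_j^2=1-\alpha$ [17]. As $\alpha\to0$ the largest weight tends to one, so at $T=0$ the vector $m$ is a single sample of the critical $\hat\mu$. By isotropy, $\xi$ has the law of $\sqrt p\,m$.

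For $\alpha=1$, the absence of atoms gives $\mathbb E\langle k(\Delta/\epsilon)\rangle\to0$. Taking $F=m_i$ in (9) and summing over $i$ then yields $\mathbb E|m|^2=\beta^2$, that is, $\overline{\xi_1^2}=1$. If also $d=1$, the limit of (9) is $\mathbb E[mF]=\beta^2\,\mathbb E F'$, which generates the Gaussian moments. For $\alpha<1$, the critical value of $\mathbb E\,m_1^2$ and (10) for $\hat\mu$ give $\overline{\xi_1^2}=1+\mathbb E\sum_j\pi_j^2=2-\alpha$. This proves (2) and the Gaussian law for $d=1$, $T\ge1$.

We now turn to the tail. The event $m_1>R$ says that the Gibbs measure on the half-space $y_1>R$ outweighs, as on a lever, the measure on its complement. Define

$$a=\int_{y_1>R}(y_1-R)^\alpha\,\mu(dy),\qquad b=\int_{y_1<R}(R-y_1)^\alpha\,\mu(dy).$$

For $\alpha=1$ we have $\mathbb P(m_1>R)=\mathbb P(a>b)$. For $0<\alpha<1$, (11) shows that the $N$-integrals of $(y_1-R)_+$ and $(R-y_1)_+$ are $a^{1/\alpha}S$ and $b^{1/\alpha}S'$. Here $S,S'$ are standard positive $\alpha$-stable variables, independent of each other and of $\mu$. Lamperti's formula [18] for the density $\phi_\alpha$ of $(S'/S)^\alpha$ gives

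$$\mathbb P(m_1>R)=\int_0^\infty\phi_\alpha(r)\,\mathbb P(a>rb)\,dr,\qquad \phi_\alpha(r)=\frac{\sin\pi\alpha}{\pi\alpha}\,\frac1{1+2r\cos\pi\alpha+r^2}.\tag{12}$$

This also holds at $\alpha=0$, with $\phi_0=(1+r)^{-2}$, since the left-hand side is then $\mathbb E[a/(a+b)]$.

Both phases are thus governed by the ratio $a/b$. Put $f(y)=(y_1-R)^\alpha e^{-|y|^2/2}$ and

$$H=\Lambda R^{-\alpha p}\int_{y_1>R}f(y)^p\,|y|^{2dp}\,dy,\qquad \Lambda=c\,e^{dpD_0}\,\mathbb E\Big[\Big(\int e^{dD(y)}\mu(dy)\Big)^{-p}\Big].\tag{13}$$

The constant $\Lambda$ is positive and finite, and does not depend on $\alpha$. Fix $0<\delta<1/2$ and let $r_\delta=e^{-(1/2-\delta)R^2}$. We shall prove that, as $R\to\infty$,

$$\mathbb P(a>rb)=(1+o(1))\,H\,r^{-p}\qquad\text{uniformly for }r_\delta\le r\le1.\tag{14}$$

With $\tau=R(y_1-R)$ and $y_\perp=(y_2,\dots,y_d)$, we have

$$f=R^{-\alpha}e^{-R^2/2}\,\tau^\alpha\exp\big(-\tau-\tau^2/2R^2-|y_\perp|^2/2\big).\tag{15}$$

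Dominated convergence therefore gives

$$H\sim\Lambda\,(2\pi/p)^{(d-1)/2}\,\frac{\Gamma(1+\alpha p)}{p^{1+\alpha p}}\,R^{2(d-\alpha)p-1}e^{-pR^2/2}.\tag{16}$$

The idea that a large chaos mass comes from one small region is taken from [15,16,19]. Here we need it for a ratio of two correlated masses, on a domain that changes with $R$, and over an exponentially wide range of thresholds. We treat one cube, then two cubes, and then sum. Below, $R$ is large and $C,K$ denote constants that may change from line to line.

Let $Q\subset\{y_1\ge R\}$ be a cube with centre $z$ and side $\ell\le1$. We claim that, for all $s>0$ and with $C$ independent of $Q$,

$$\mathbb P\big(M(Q)>sb\big)\le C\,\ell^d\,|z|^{2dp}R^{-\alpha p}s^{-p}.\tag{17}$$

Suppose in addition that $\ell=\eta/R$ with $\eta$ fixed, that $Q\subset\{y_1\ge R+\ell\}$, that $|z|\le3R$, and that $s\ge e^{\delta R^2/2}$. Then we claim that, uniformly in $z$ and $s$,

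$$\mathbb P\big(M(Q)>sb\big)=(1+o(1))\,\Lambda\,\ell^d\,|z|^{2dp}R^{-\alpha p}s^{-p}.\tag{18}$$

To prove these claims, use scaling to write

$$M(Q)=\ell^{d+\beta^2}e^{\beta\Phi_\ell(z)}\tilde M(g),\qquad g(u)=e^{\beta[\Phi_\ell(z+\ell u)-\Phi_\ell(z)]},$$

where $u$ ranges over the centred unit cube and $\tilde M$ is a copy of $M_1$. The measure $\tilde M$ is independent of the pair $(\Phi_\ell,b_0)$, where $b_0=(R-1)^\alpha\mu(B)\le b$. Under the assumptions of (18), it is also independent of $(\Phi_\ell,b)$.

For deterministic $g$, put $\psi(g,\theta)=\theta^p\,\mathbb P(M_1(g)>\theta)$. By (8), $\psi\le C\sup g^p$ for all $\theta$, and $\psi\to c\int g^p$ as $\theta\to\infty$. By monotonicity in $g$, this convergence is uniform on compact sets of positive continuous functions.

Let $\mathbb P_z$ be the probability measure with density proportional to $e^{p\beta\Phi_\ell(z)}$. Since $p\beta^2=d$, (6) gives $\mathbb E\,e^{p\beta\Phi_\ell(z)}=\ell^{-dp}e^{dpD(z)}$. Averaging first over $\tilde M$, we obtain under the assumptions of (18) the exact formula

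$$\mathbb P\big(M(Q)>sb\big)=s^{-p}\,\ell^d\,e^{dpD(z)}\,\mathbb E_z\big[b^{-p}\psi(g,\theta)\big],\qquad \theta=s\,b\,\ell^{-d-\beta^2}e^{-\beta\Phi_\ell(z)}.\tag{19}$$

With $b_0$ in place of $b$, it holds for every cube in (17). Under $\mathbb P_z$, the field $\beta\Phi_\ell$ is shifted by

$$h_z(y)=d\,\big[2\ln(1/\ell)+D(y)+D(z)-D_\ell(y-z)\big].\tag{20}$$

This equals $d\,[D(y)+D(z)-D(y-z)]$ when $|y-z|\ge1$. In particular $h_z\ge-C$ on $B$, so each negative moment of $R^{-\alpha}b_0$ under $\mathbb P_z$ is uniformly bounded. Moreover, $\ln g(u)$ has under $\mathbb P_z$ the law of

$$\beta V(u)+d\,[D(z+\ell u)-D(z)-D(u)],$$

whose deterministic part is uniformly bounded and Lipschitz. The laws of $\ln g$ are therefore tight, and each moment of $\sup g$ is uniformly bounded. The Cauchy–Schwarz inequality applied to (19), with $b_0$ in place of $b$, now gives (17).

For (18), note that $\Phi_\ell(z)$ has mean and variance $O(\ln R)$ under $\mathbb P_z$. Thus $\theta\to\infty$ in probability. The moment bounds just obtained give uniform integrability, so we may replace $\psi$ by $c\int g^p$ with an error $o(1)$ in $R^{\alpha p}\,\mathbb E_z[b^{-p}\psi]$. For $z'=z+\ell u$, the definition of the tilted measures gives

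$$e^{dpD(z)}\,\mathbb E_z[b^{-p}g(u)^p]=e^{dpD(z')}\,\mathbb E_{z'}[b^{-p}].$$

Under $\mathbb P_{z'}$, the variable $R^{-\alpha}b$ has the law of

$$\int_{y_1<R}(1-y_1/R)^\alpha\,e^{h_{z'}(y)}\,\mu(dy).$$

For fixed $y$ we have $h_{z'}(y)\to dD(y)$. We also have $e^{h_{z'}(y)}\le C(1+|y|)^K$. Indeed, for $|y|\le R/2$ the difference $h_{z'}-dD$ is bounded, and for $|y|>R/2$ (20) gives $h_{z'}\le dD+O(\ln R)$. The integral therefore converges almost surely to $\int e^{dD}d\mu$, along any admissible sequence of points $z'$. It is bounded below by $\mu(B)/C$, so its moment of order $-p$ also converges. Since $e^{dpD(z')}\sim e^{dpD_0}|z|^{2dp}$, this proves (18).

Next consider two cubes $Q,Q'\subset\{y_1\ge R\}$ of side $\eta/R$, with centres within $3R$ of the origin. Suppose that their distance is at least $\ell'=\eta'/R$, with $\eta'>0$ fixed. We have $M(Q)\le M_{\ell'}(Q)\sup_Qe^{\beta\Phi_{\ell'}}$, and likewise for $Q'$. The three objects $M_{\ell'}(Q)$, $M_{\ell'}(Q')$ and $(\Phi_{\ell'},b_0)$ are independent. The first two have bounded moments of order $q=3p/4$, by (i) and scaling. Each moment of the suprema and of $1/b_0$ is at most polynomial in $R$. Markov's and Hölder's inequalities give

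$$\mathbb P\big(M(Q)>sb,\ M(Q')>sb\big)\le s^{-2q}\,\mathbb E\big[M(Q)^qM(Q')^qb_0^{-2q}\big]\le R^Ks^{-3p/2}.\tag{21}$$

To sum over cubes we insert thin walls, similar to the buffer zones of [12]. Fix a large integer $J$ and tile $\{y_1\ge R\}$ by cells of side $1/(J^2R)$. Group them periodically into cubic blocks of $J^d$ cells, separated by walls one cell thick. Call a cell *far* if its centre satisfies $|z|>2R$. Call a block *good* if it contains no far cell and is not in the first layer of blocks along $y_1=R$. Cells that are neither far nor in a good block are *leftover* cells.

For a cell or block $Q$ with centre $z$, let $f_Q^+$ and $f_Q^-$ be the supremum and infimum of $f$ on $Q$. Set

$$\zeta_Q^\pm=f_Q^\pm\,M(Q)/b,\qquad \sigma_Q^\pm=\Lambda R^{-\alpha p}\,|Q|\,|z|^{2dp}(f_Q^\pm)^p.$$

In the variables of (15), the blocks have width $1/J$ in $\tau$ and vanishing width in $y_\perp$. The walls occupy a volume fraction at most $d/J$. Convergence of Riemann sums gives

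$$\sum_{\rm good}\sigma_Q^\pm=(1+o_J)H,\qquad \sum_{\rm leftover}\sigma_Q^+=o_J\,H,\tag{22}$$

where $o_J$ tends to zero when first $R\to\infty$ and then $J\to\infty$.

Fix a small $\lambda>0$. Consider a family of $n\le R^K$ good blocks, or of leftover cells, separated from one another by at least one cell width. If $\sum_Q\zeta_Q>r$, then either one term exceeds $(1-\lambda)r$, or two terms exceed $\lambda r/n$. Together with Bonferroni's inequality, this gives, for either choice of sign,

$$\sum_Q\mathbb P(\zeta_Q>r)-\mathcal E\le\mathbb P\Big(\sum_Q\zeta_Q>r\Big)\le\sum_Q\mathbb P\big(\zeta_Q>(1-\lambda)r\big)+\mathcal E,\tag{23}$$

where $\mathcal E=\sum_{Q\ne Q'}\mathbb P(\zeta_Q>\lambda r/n,\ \zeta_{Q'}>\lambda r/n)$. We have $f\le e^{-R^2/2}$ and $re^{R^2/2}\ge e^{\delta R^2}$. Hence (21) and (16) give

$$\mathcal E\le R^K\big(re^{R^2/2}\big)^{-3p/2}=o(Hr^{-p}).$$

The same bounds hold when $r$ is multiplied by a fixed constant.

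The good blocks form one such family, and (18) applies to each of them. Since $a/b\ge\sum_{\rm good}\zeta_Q^-$, (22) and (23) give the lower bound in (14). They also give

$$\mathbb P\Big(\sum_{\rm good}\zeta_Q^+>(1-2\lambda)r\Big)\le(1+o_J)(1-3\lambda)^{-p}Hr^{-p}.$$

The leftover cells split into $2^d$ separated families, according to the parities of their lattice coordinates. By (17), (22) and (23),

$$\mathbb P\Big(\sum_{\rm leftover}\zeta_Q^+>\lambda r\Big)\le\lambda^{-p}\,o_J\,Hr^{-p}.$$

For the far cells, choose weights $\omega_Q$ proportional to $|z|^{-d-1}$ with sum one. A union bound and (17) give

$$\mathbb P\Big(\sum_{\rm far}\zeta_Q^+>\lambda r\Big)\le C(\lambda r)^{-p}\sum_{\rm far}\omega_Q^{-p}\sigma_Q^+\le r^{-p}e^{-pR^2}=o(Hr^{-p}),$$

because the Gaussian factor in $f^p$ is of order $e^{-2pR^2}$ at $|z|=2R$ and all other factors are polynomial. We add these three bounds and let $R\to\infty$, $J\to\infty$ and $\lambda\to0$, in that order. This proves (14).

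For $T\ge T_c$, take $\alpha=r=1$ in (14) and (16), and recall that $\xi$ has the law of $\sqrt p\,m$. We obtain (3) with $\kappa=2(d-1)p=2d(d-1)T^2$ and

$$A(d,T)=(2\pi)^{(d-1)/2}\,\Gamma(1+p)\,p^{-dp-d/2}\,\Lambda.\tag{24}$$

For $T<T_c$ we have $p=1$, and we split the integral (12) into three ranges. Since $\phi_\alpha(r)=\phi_\alpha(0)+O(r)$, (14) shows that the range $r_\delta\le r\le1$ contributes

$$(1+o(1))\,\phi_\alpha(0)\,(1/2-\delta)\,R^2H.$$

The range $r>1$ contributes at most $\mathbb P(a>b)=O(H)$.

For $r<r_\delta$, tile the half-space by cubes of side $1/R$, with $\zeta_Q^+$ and $\sigma_Q^+$ defined as before. By (17), $\mathbb P(\zeta_Q^+>r)\le\min(1,C\sigma_Q^+/r)$. The function $\min(\cdot,r_\delta)$ is subadditive, so

$$\int_0^{r_\delta}\mathbb P(a>rb)\,dr=\mathbb E\min(a/b,r_\delta)\le C\sum_Q\sigma_Q^+\big[1+\ln_+(r_\delta/\sigma_Q^+)\big].$$

The centre of each cube has $z_1-R\ge1/(2R)$, which implies

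$$\ln(r_\delta/\sigma_Q^+)\le\delta R^2+(|z|^2-R^2)/2+C\ln R.$$

By (15), both $\sum_Q\sigma_Q^+$ and $\sum_Q\sigma_Q^+(|z|^2-R^2)$ are $O(H)$. As $\phi_\alpha$ is bounded, this last range contributes at most $C(\delta R^2+\ln R)H$, with $C$ independent of $\delta$.

Now let $R\to\infty$ and then $\delta\to0$. The reflection formula gives $\phi_\alpha(0)\Gamma(1+\alpha)=1/\Gamma(1-\alpha)$, and therefore

$$\mathbb P(\xi_1>R)\sim\tfrac12\phi_\alpha(0)R^2H\sim\frac{(2\pi)^{(d-1)/2}\Lambda}{2\,\Gamma(1-\alpha)}\,R^{2d+1-2\alpha}e^{-R^2/2}.\tag{25}$$

Here $\Lambda$ has its critical value, so comparison with (24) at $p=1$ gives (4). This completes the proof of (3)–(5).

The derivation explains why one dimension is special. A large velocity is caused by a single deep well at rescaled distance $R$. Through the logarithmic correlations, conditioning on this well weakens the competing region near the origin, which gives the factor $R^{2dp}$ in (16). The well must also overcome the ratio of lever arms, $R$ against $1/R$, which costs $R^{-2\alpha p}$. These factors cancel only when $d=\alpha=1$. In that case (3) agrees with the Gaussian law obtained independently from (9). In the frozen phase, all scales of the ratio $a/b$ between $e^{-R^2/2}$ and $1$ contribute equally to (12). This supplies the extra factor $R^2$ and hence the jump of $\kappa$.

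For $d=1$, (2) confirms the energies $1/(Tt)$ and $(2-T)/t$ predicted in [4]. The frozen variance $2-\alpha$ exceeds the unit variance that governs the tail. The frozen tail is thus lighter than that of a Gaussian with the same variance, in line with the negative kurtosis found there. For $d\ge2$ and $T\ge T_c$ the opposite holds: the tail is heavier than the matching Gaussian by the power $R^\kappa$. With the normalisation of $V$ held fixed, the value $\sqrt d$ quoted at the end of [4] is the inverse critical temperature.

Several questions remain open here. For $d\ge2$ the amplitude is given by the expectation (13), which we have not evaluated in closed form. Our asymptotics concern tail probabilities at fixed $T$, and do not describe the density or the crossover as $T\uparrow T_c$, where (4) vanishes. We have also not proved that the limits $t\to\infty$ and $\nu\to0$ commute.
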